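\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\title{Identifying Finite Structures:\\ How Much Quantifier Rank Can Be Saved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order sentence \emph{identifies} an $n$-element structure $M$ if, up to
isomorphism, $M$ is its only model with $n$ elements. Quantifier rank $n$ always
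suffices. Pikhurko and Verbitsky showed that about $n/(2k)$ of this rank can be
saved, using one quantifier alternation, when all relations have arity at most $k$.

We prove that rank $(1-\frac{2}{\sqrt k+11})n+O(k\sqrt n)$ suffices, still with
one alternation. The saving of order $n/\sqrt k$ is optimal up to a factor of
$O(\log^4k)$, even if alternations are not restricted. In particular, the
previously known lower bound of $n/2$ is not tight for large $k$.

With unrestricted alternations, we also prove that rank $n/2+O(\sqrt{kn})$
suffices for all structures of arity $k\le4$, and for $k$-uniform hypergraphs
with any $k$. Here the coefficient $1/2$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a finite relational structure. Its number of elements, or
\emph{order}, is denoted by $n$, and the largest arity in its vocabulary by $k$.
A first order sentence \emph{identifies} $M$ if its models of order $n$ are
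exactly the isomorphic copies of $M$. It \emph{defines} $M$ if, in addition, it
has no models of other orders. We write $\I(M)$ and $\D(M)$ for the least
quantifier rank of an identifying and of a defining sentence. If at most one
alternation is allowed in each sequence of nested quantifiers, the first of these
numbers becomes $\I_1(M)$. The maxima of $\I(M)$ and $\I_1(M)$ for given $n$ and
$k$ are denoted by $\I(n,k)$ and $\I_1(n,k)$.

Naming all elements gives $\I_1(n,k)\le n$, while one unary relation already
forces $\I(n,k)\ge n/2$. Pikhurko, Veith, and Verbitsky \cite{PVV} proved that
$\I_1(n,2)\le(n+3)/2$. For $k$-uniform hypergraphs they obtained the bound
$(1-1/k)n+2k-1$ and asked whether it is tight. For general structures, the main
theorem of Pikhurko and Verbitsky \cite{PV} is
\begin{equation}\label{eq:old}
\I_1(n,k)<\Bigl(1-\frac1{2k}\Bigr)n+k^2-k+O(1).
\end{equation}
They also announced the bound $\I_1(n,3)\le\frac23n+O(1)$, and posed the problem
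of narrowing the gap between $n/2$ and \eqref{eq:old}. We know of no later
improvement on either side.

We determine the possible saving up to a power of $\log k$. Our main upper bound is
\begin{equation}\label{eq:one}
\I_1(n,k)\le\Bigl(1-\frac2{\sqrt k+11}\Bigr)n+O(k\sqrt n),
\end{equation}
which improves the coefficient of $n$ in \eqref{eq:old} for every $k\ge4$. In the
other direction we prove that, for an absolute constant $C$ and all $n\ge n_0(k)$,
\begin{equation}\label{eq:lower}
\I(n,k)\ge\Bigl(1-\frac{C\log^4k}{\sqrt k}\Bigr)n.
\end{equation}
Thus the exponent of $k$ in \eqref{eq:one} cannot be improved.

Without a restriction on alternations we get a better coefficient. Put
$$
\gamma_k=\min_{b=2,3,\ldots}\Bigl(\frac1b+\frac{(b-1)(b-2)}{bk}\Bigr).
$$
Then
\begin{equation}\label{eq:many}
\I(n,k)\le(1-\gamma_k)n+O(k\sqrt n).
\end{equation}
Since $\gamma_3=\gamma_4=1/2$, both $\I(n,3)$ and $\I(n,4)$ equal
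$n/2+O(\sqrt n)$. The bound \eqref{eq:many} also holds for $\D(M)$, unless $M$
has more than $(1-\gamma_k)n$ pairwise interchangeable elements. Finally, every
$k$-uniform hypergraph $M$ satisfies
\begin{equation}\label{eq:hyper}
\I(M)\le n/2+O(\sqrt{kn}),
\end{equation}
which answers the question in \cite{PVV}. We do not know whether \eqref{eq:many}
and \eqref{eq:hyper} hold with one alternation.

The analysis in \cite{PV} is built around the transpositions in the automorphism
group. Ours is built around the 3-cycles. Elements moved by no such 3-cycle can
all be defined once about half of them are named. The other elements form
\emph{blocks}, on which every even permutation is an automorphism. After one
element of a block of size $b$ is named, at most one bit, its orientation, remains
to be determined. This costs at most $b-2$ further names, so a fraction $1/b$ is
saved. On the other hand, a $k$-tuple depends on the orientations of only about
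$k/b$ such blocks. Consequently, a fraction of about $b/k$ of the orientations can
be deduced from the others. The two savings balance at $b=\sqrt k$. To show that
little more is possible, we construct inconsistent systems of linear equations
over $\F_2$, with at most $\ell$ variables per equation, in which finding a
violated equation requires querying all but a fraction $O(\log^8\ell/\ell)$ of
the variables.

\paragraph{Related work.}
The logical complexity of individual graphs is surveyed in \cite{PVs}. With
counting quantifiers, the number of variables needed for graphs is linear in the
worst case \cite{CFI} and at most $3n/20+o(n)$ \cite{SS}.

Several of our tools have known sources. Lemma~\ref{lem:bochert} adapts to
partial automorphisms the commutator argument of Bochert \cite{Boc} (see also
\cite[Section 3.3]{DM}). Deducing a bit when it comes last in a constraint under a
random order is the idea of Paturi, Pudl\'ak, and Zane \cite{PPZ}. Unnamed
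elements are recovered layer by layer already in \cite{PV}.

Encoding linear equations by a pair of structures goes back to Cai, F\"urer, and
Immerman \cite{CFI}; Berkholz and Nordstr\"om \cite{BN} use a version with
relations of higher arity. We store a bit as the sign of a permutation of a large
set. Formulas for which almost all variables must be queried occur in proof
complexity \cite{PI,BI,BT}. For example, Bonacina and Talebanfard \cite{BT} give
$\ell$-CNFs in $m$ variables of resolution width $(1-\tilde O(\ell^{-1/3}))m$. We
need equations over $\F_2$ and the exponent $1$ in place of $1/3$, though only
for the number of queries, and give a separate proof. Our derivations are a
variant of the Gaussian calculus of \cite{BSI}, and Lemma~\ref{lem:record} is
similar in spirit to Chang's bound on the dimension of the large spectrum
\cite{Cha}.

\paragraph{Organization of the paper.}
Section~\ref{s:back} fixes notation and recalls the Ehrenfeucht game.
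Section~\ref{s:struct} studies blocks and the elements outside them. The bounds
\eqref{eq:one} and \eqref{eq:many} and the definability result are proved in
Section~\ref{s:upper}, the lower bound \eqref{eq:lower} in Section~\ref{s:lower},
and \eqref{eq:hyper} in Section~\ref{s:hyper}. Section~\ref{s:open} contains open
problems.

\section{Background}\label{s:back}

\subsection{Notation and basic definitions}

We assume $k\ge2$ and write $[m]=\{1,\ldots,m\}$. Logarithms are natural, and the
constants in the $O$-notation are absolute.

The structures $M$ and $M'$ have the same finite vocabulary and have universes $V$
and $V'$. If $R$ is a relation of $M$, then $R'$ is its counterpart in $M'$, and
$R\bar u\in\{0,1\}$ is its value on a tuple $\bar u$. Tuples have at most $k$
entries, and maps act on them entrywise. A \emph{partial isomorphism} is an
isomorphism between induced substructures of $M$ and $M'$. If $M'=M$, it is a
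\emph{partial automorphism}. The symmetric and alternating groups on a set $B$
are $\Sym(B)$ and $\Alt(B)$. A permutation of a subset of a universe is always
extended by the identity.

\subsection{The Ehrenfeucht game}

In each round of the game on $M$ and $M'$, Spoiler selects an element of one
structure and Duplicator selects an element of the other. Duplicator survives as
long as the selected pairs form a partial isomorphism. In the \emph{1-alternation
game} Spoiler may change structures at most once. The following facts are
standard; see \cite{EF}, \cite{Pez}, and \cite[Section 2]{PV}.

\begin{lemma}\label{lem:game}\mbox{}
\begin{enumerate}
\item $\I(M)\le r$ iff every $M'$ of order $n$ against which Duplicator can
survive $r$ rounds is isomorphic to $M$. The same holds for $\I_1(M)$ with the
1-alternation game, and for $\D(M)$ with $M'$ of any order.
\item If Duplicator can survive $t$ rounds starting from a partial isomorphism
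$f$, then $f$ preserves all formulas of quantifier rank at most $t$ with
parameters in $\dom f$.
\end{enumerate}
\end{lemma}

A partial isomorphism is \emph{$t$-safe} if Duplicator can survive $t$ rounds
starting from it. We use this notion in two modes. In the \emph{unrestricted
mode} Spoiler moves as he likes. In the \emph{restricted mode} all his moves in
$M$ precede all his moves in $M'$. If Duplicator can survive $r$ rounds of the
1-alternation game, the empty map is $r$-safe in the restricted mode. The
following properties hold in both modes.
\begin{description}
\item[S1] Every restriction of a $t$-safe map is $t'$-safe for all $t'\le t$.
\item[S2] A $(t+j)$-safe map has a $t$-safe extension to any $j$ given elements
of $V$.
\item[S3] A $t$-safe map extends to a partial isomorphism whose range contains any
$t$ given elements of $V'$.
\end{description}

\begin{lemma}\label{lem:transfer}
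Let $f$ be $k$-safe and let $\alpha$ be a permutation of $\dom f$. Then
$\alpha\in\Aut(M)$ iff $\alpha'=f\alpha f^{-1}\in\Aut(M')$.
\end{lemma}

\begin{proof}
Let $g$ be a partial isomorphism extending $f$ and let $\bar u$ be a tuple in its
domain. Since $g\alpha\bar u=\alpha'g\bar u$, we have $R\alpha\bar u=R\bar u$ iff
$R'\alpha'g\bar u=R'g\bar u$. By S2 and S3, either $\bar u$ or $g\bar u$ can be
prescribed arbitrarily.
\end{proof}

\section{Exploring the 3-cycles of a finite structure}\label{s:struct}

\subsection{Blocks}

\begin{definition}
A \emph{block} of $M$ is an inclusion-maximal set $B\subseteq V$ with $|B|\ge3$
and $\Alt(B)\le\Aut(M)$. It is \emph{symmetric} if $\Sym(B)\le\Aut(M)$, and
\emph{oriented} otherwise. The set of elements lying in no block is denoted by $W$.
\end{definition}

If two sets $B,C$ of size at least 3 intersect, then $\Alt(B)$ and $\Alt(C)$
generate $\Alt(B\cup C)$. Hence the blocks are disjoint, and distinct $a,b,c$ lie
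in a common block iff $(a\,b\,c)\in\Aut(M)$. The last condition is expressible with
$k$ nested quantifiers. We fix an element in each block and call it the
\emph{anchor}. With the anchors as parameters, every block, and hence also $W$, is
defined by a formula of rank at most $k+1$.

A set or a tuple \emph{covers} a block if it contains all but at most one of its
elements. For each oriented block $B$, fix a transposition $\tau_B$ of two of its
elements, a relation $R_B$, and a tuple $\bar u_B$ such that
\begin{equation}\label{eq:witness}
R_B\bar u_B\ne R_B\tau_B\bar u_B.
\end{equation}
Then $\bar u_B$ covers $B$. Otherwise the transposition $\tau$ of two missing
elements gives $\tau_B\bar u_B=\tau_B\tau\bar u_B$ with $\tau_B\tau\in\Alt(B)$,
contradicting \eqref{eq:witness}. In particular, $|B|\le k+1$. Let $N(B)$ be the
set of the other oriented blocks covered by $\bar u_B$.

\subsection{Choosing which blocks to cover}

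\begin{definition}
A set $Q\subseteq V\setminus W$ is an \emph{$L$-frame} if it contains all anchors
and the oriented blocks can be given \emph{levels} in $[L]$ so that each oriented
block $B$ is covered by $Q$ or has a higher level than every block in $N(B)$.
\end{definition}

If there are no oriented blocks, the anchors form a $0$-frame.

\begin{lemma}\label{lem:gamma}
$2/(\sqrt k+3)\le\gamma_k\le1/2$, and $\gamma_k=1/2$ for $k\le4$.
\end{lemma}

\begin{proof}
The term $b=2$ in the definition of $\gamma_k$ equals $1/2$. For $k\le4$, every
term is at least $\frac12+\frac{(b-2)(b-3)}{4b}\ge\frac12$. For the lower bound
put $x=\sqrt k$ and $c=b-1\ge2$. The corresponding term is
$(x^2+c^2-c)/(x^2(c+1))$, and
$$
(x^2+c^2-c)(x+3)-2x^2(c+1)=x(x-c)^2+(x^2-xc+c^2)+c(2c-3)
$$
is positive.
\end{proof}

\begin{lemma}\label{lem:frame}
For every $L\ge1$ there is an $L$-frame $Q$ with
$$|Q|\le(1-\gamma_k)|V\setminus W|+kn/L.$$
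\end{lemma}

\begin{proof}
Give each oriented block $B$ a total of $|B|-1$ independent uniformly random
labels from $[L]$, and let its level be the largest of them. Call $B$ \emph{free}
if its level exceeds all levels in $N(B)$. From a symmetric or free block put only
the anchor into $Q$. From any other block put all elements but one, including the
anchor. This is an $L$-frame.

Let $B$ be an oriented block of size $b$. Together, $B$ and the blocks in $N(B)$
have at most $k$ labels, because $\bar u_B$ covers them all. A given one of these
labels is strictly larger than the rest with probability at least
$\frac1L\sum_{i=0}^{L-1}(i/L)^{k-1}\ge\frac1k-\frac1L$. Hence $B$ is free with
probability at least $(b-1)(\frac1k-\frac1L)$, and the expected size of
$B\setminus Q$ is at least
$$
1+(b-2)(b-1)\Bigl(\frac1k-\frac1L\Bigr)\ge\gamma_kb-\frac{kb}L.
$$
For a symmetric block of size $b$ we have $|B\setminus Q|=b-1\ge\gamma_kb$.
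Summing over the blocks proves the lemma.
\end{proof}

\subsection{Elements outside the blocks}

A partial automorphism is \emph{tame} if, wherever it is defined, it maps $W$ into
$W$ and each block into itself.

\begin{definition}
Let $X\subseteq W$ and $u,v\in W\setminus X$. We write $u\to_Xv$ if, for every
$T\subseteq V$ with $|T|\le k+1$, there is a tame partial automorphism with domain
$X\cup T\cup\{u\}$ that fixes $X$ pointwise and takes $u$ to $v$. The set $X$
\emph{pins} $v$ if there is no $u\ne v$ with $u\to_Xv$.
\end{definition}

\begin{lemma}\label{lem:bochert}
If $v\in W$ and $W\setminus\{v\}$ is partitioned into $X$ and $Y$, then $X$ or $Y$
pins $v$.
\end{lemma}

\begin{proof}
Otherwise $y\to_Xv$ and $x\to_Yv$ for some $y\in Y$ and $x\in X$. We show that the
3-cycle $c\colon x\mapsto v\mapsto y\mapsto x$ is an automorphism, contrary to
$v\in W$.

Take a relation $R$ and a tuple $\bar u$. Let $T$ consist of $v$ and the entries
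of $\bar u$. For this $T$, let $g$ and $h$ be the maps provided by $y\to_Xv$ and
$x\to_Yv$ respectively.

We first adjust $g$ and $h$ on each block $B$. As $|B|\ge3$, one of $B\cap T$ and
$B\setminus T$ contains two distinct elements. Their transposition $\tau$
preserves $B\cap T$. Every permutation of $B$ is $\alpha$ or $\alpha\tau$ for some
$\alpha\in\Alt(B)$. After composing $g$ and $h$ with automorphisms from $\Alt(B)$,
we may therefore assume that each of them acts on $B\cap T$ as the identity or as
$\tau$. Then $gh$ and $hg$ are defined and equal on $T\setminus W$.

The map $g$ is tame and injective, fixes $X$, and takes $y$ to $v$. So it maps
$v$ and all elements of $(T\cap Y)\setminus\{y\}$ into $Y$, which $h$ fixes
pointwise. Similarly, $h$ maps $v$ and $(T\cap X)\setminus\{x\}$ into $X$. It
follows that $gh$ and $hg$ are defined and equal on $(T\cap W)\setminus\{x,v,y\}$,
and that
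$$
gh(x)=g(v)=hg(v),\quad gh(v)=h(v)=hg(y),\quad gh(y)=v=hg(x).
$$
Thus $gh=hgc$ on $T\cup\{x,y\}$. Both $gh$ and $hg$ are partial automorphisms on
this set, so $R\bar u=R\,gh\bar u=R\,hgc\bar u=R\,c\bar u$.
\end{proof}

Form $X$ by including each element of $W\setminus\{v\}$ independently with
probability $p$, and let $q_v(p)$ be the probability that $X$ pins $v$. By
Lemma~\ref{lem:bochert},
\begin{equation}\label{eq:half}
q_v(p)+q_v(1-p)\ge1.
\end{equation}

\begin{lemma}\label{lem:define}
For every $L\ge1$ there is $P\subseteq W$ with $|P|\le|W|/2+n/(2L)$ such that each
$v\in W$ is the unique solution in $M$ of a formula $\Theta_v(z)$ of rank at most
$2kL+k+1$, whose parameters are anchors and elements of $P$.
\end{lemma}

\begin{proof}
Give the elements of $W$ independent uniformly random labels from
$\{0,\ldots,L-1\}$, and let $X_i$ be the set of elements with labels below $i$. Put
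an element with label $i$ into $P$ unless $X_i$ pins it. By \eqref{eq:half}, a given
$v$ stays outside $P$ with probability
$\frac1L\sum_{i=0}^{L-1}q_v(i/L)\ge\frac{L-1}{2L}$. Fix labels for which $P$ has the
required size.

We show by induction on $i$ that each $x\in X_i$ is defined by a formula $\Theta_x$
of rank at most $t=2ki+k+1$. This is vacuous for $i=0$ and trivial for elements of
$P$. Let $v\notin P$ have label $i$, and put $X=X_i$. For each
$u\in W\setminus(X\cup\{v\})$ take a set $T$ showing that $u\to_Xv$ fails, and write
$T\setminus(X\cup\{u\})=\{u_1,\ldots,u_j\}$. Let $\Psi_u(z)$ say that there exist
$z_1,\ldots,z_j$ for which the map fixing $X$ and taking $u,u_1,\ldots,u_j$ to
$z,z_1,\ldots,z_j$ is a tame partial automorphism.

Injectivity and tameness are expressible with rank $t$. Each atomic condition to be
checked involves at most $k-1$ elements $x\in X$, and these can be introduced by
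existential quantifiers and the formulas $\Theta_x$. So $\Psi_u$ has rank at most
$(k+1)+(k-1)+t=t+2k$. It holds for $u$ and fails for $v$. Hence $v$ is defined by
the conjunction of $z\in W\setminus X$ and all $\neg\Psi_u(z)$.
\end{proof}

\section{Identifying finite structures with a saving of order $n/\sqrt k$}
\label{s:upper}

\begin{theorem}\label{thm:main}
Every structure $M$ of order $n$ and maximum arity $k$ satisfies
\begin{enumerate}
\item $\displaystyle\I_1(M)\le\Bigl(1-\frac2{\sqrt k+11}\Bigr)n+O(k\sqrt n)$;
\item $\I(M)\le(1-\gamma_k)n+O(k\sqrt n)$.
\end{enumerate}
\end{theorem}

In the next three subsections $M'$ has order $n$. In view of
Lemma~\ref{lem:game}, we assume that Duplicator survives long enough and construct
an isomorphism.

\subsection{Saving on the blocks}

The statements of this subsection hold in either mode.

\begin{lemma}\label{lem:blocks}
Let $f$ be $(k+2)$-safe and let $a\in\dom f$ lie in a block $B$. Then $f(a)$ lies
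in a block $B'$ of $M'$, which is symmetric if $B$ is. For every $x\in\dom f$ we
have $x\in B$ iff $f(x)\in B'$.
\end{lemma}

\begin{proof}
Extend $f$ to a $k$-safe map defined on two more elements $b,c$ of $B$. Apply
Lemma~\ref{lem:transfer} to $(a\,b\,c)$, to $(a\,b)$, and to $(a\,b\,x)$ for
$x\ne a,b$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $Q$ be an $L$-frame, $P\subseteq W$, and $t\ge k+2$. Assume that
\begin{description}
\item[$(*)$] any two $t$-safe maps that are defined and equal on $P\cup Q$ are
equal on every element of $W$ in their common domain.
\end{description}
If the empty map is $r$-safe, where
$$
r\ge\max\{n/2+k+4,\ |P|+|Q|+t+(L+1)k\},
$$
then $M\cong M'$.
\end{proposition}

\begin{proof}
Suppose first that some block $B$ has more than $n/2$ elements. If $B$ is oriented,
then $n<2k+2$. Hence $r\ge n$, and S2 gives an isomorphism. If $B$ is symmetric, we
argue as in \cite[Section 5]{PV}. Take a $k$-safe $f$ with domain $V\setminus B$ and
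extend it to a bijection $F\colon V\to V'$. Any tuple $\bar u'$ in $M'$ lies in the
range of a partial isomorphism $g$ extending $f$. The tuples $F^{-1}\bar u'$ and
$g^{-1}\bar u'$ differ by a permutation of $B$, so
$RF^{-1}\bar u'=Rg^{-1}\bar u'=R'\bar u'$. Thus $F$ is an isomorphism.

Now let all blocks have size at most $n/2$, and list them as $B_1,B_2,\ldots$ by
non-increasing size. For $j\ge2$ we have $j|B_j|\le n$ and $(j-2)(|B_j|-2)\ge0$, so
\begin{equation}\label{eq:sizes}
j+|B_j|\le n/2+2.
\end{equation}
By assumption this also holds for $j=1$. Apply S2 to the anchors in this order, and
then to the rest of $P\cup Q$. We obtain a $(t+(L+1)k)$-safe map $\pi$ with domain
$P\cup Q$. By Lemma~\ref{lem:blocks}, it takes the anchors into distinct blocks
$B'_1,B'_2,\ldots$ of $M'$. Its restriction to the first $j$ anchors is
$(r-j)$-safe, and $r-j\ge|B_j|+k+2$ by \eqref{eq:sizes}. This restriction therefore
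has a $(k+2)$-safe extension to $B_j$, which shows that $|B'_j|\ge|B_j|$.

For $v\in W$, let $\phi(v)$ be the value at $v$ of the $t$-safe extensions of $\pi$.
It exists by S2 and is unique by $(*)$. Any two elements lie in the domain of one
such extension, so $\phi$ is injective. By Lemma~\ref{lem:blocks} its range avoids
all $B'_j$. Since $|V'|=|V|$, we conclude that $|B'_j|=|B_j|$ for all $j$ and that
the $B'_j$ together with $\phi(W)$ partition $V'$.

Call a bijection $V\to V'$ \emph{admissible} if it extends $\phi$ and takes each
block $B$ onto its counterpart $B'$. Every $t$-safe extension of $\pi$ is a
restriction of an admissible bijection. The bijections $B\to B'$ fall into two
classes modulo $\Alt(B)$, which we call \emph{orientations}. A partial injection
from $B$ to $B'$ determines an orientation if its domain covers $B$, and is
compatible with both orientations otherwise. Suppose that admissible $F_1,F_2$ have
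the same orientation on every oriented block of $M$. The counterparts of symmetric
blocks are symmetric, so
\begin{equation}\label{eq:same}
F_2F_1^{-1}\in\Aut(M').
\end{equation}

\medskip\noindent\emph{Claim.} Let $B$ be an oriented block of level $i$. All
$(t+ik)$-safe extensions of $\pi$ whose domains cover $B$ determine the same
orientation on $B$.

\smallskip\noindent\emph{Proof of Claim.} We use induction on $i$. If $Q$ covers
$B$, then $\pi$ itself determines the orientation. Otherwise all blocks in $N(B)$
have levels below $i$. Suppose that two such extensions $f_1,f_2$ determine opposite
orientations. Extend them to $(t+(i-1)k)$-safe maps defined on $\bar u_B$ and on
$\tau_B\bar u_B$ respectively. Choose admissible $F_1,F_2$ with
$F_1\bar u_B=f_1\bar u_B$ and $F_2\tau_B\bar u_B=f_2\tau_B\bar u_B$.

Their orientations are opposite on $B$, and equal on the blocks in $N(B)$ by
induction. The two tuples cover no other oriented block, so we may choose the
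remaining orientations to be equal. Applying \eqref{eq:same} to $F_1$ and
$F_2\tau_B$, we get
$$
R_B\bar u_B=R'_BF_1\bar u_B=R'_BF_2\tau_B\bar u_B=R_B\tau_B\bar u_B.
$$
This contradicts \eqref{eq:witness} and proves the claim.

\medskip
Fix an admissible $F$ that has on each oriented block the orientation determined by
the $(t+Lk)$-safe extensions of $\pi$. Given a tuple $\bar u$, take such an extension
$f$ defined on $\bar u$. There is an admissible $F_1$ with $F_1\bar u=f\bar u$ and
with the same orientations as $F$ on the oriented blocks. By \eqref{eq:same},
$R\bar u=R'F_1\bar u=R'F\bar u$ for each relation $R$ of the appropriate arity. Hence
$F$ is an isomorphism.
\end{proof}

\subsection{Saving outside the blocks with one alternation}

\begin{proposition}\label{prop:quarter}
$\I_1(M)\le n-|W|/4+2k+1$.
\end{proposition}

\begin{proof}
Let $X$ be a uniformly random subset of $W$, and let $U$ consist of the elements of
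$W\setminus X$ pinned by $X$. By \eqref{eq:half}, each $v\in W$ is in $U$ with
probability $q_v(1/2)/2\ge1/4$. Fix $X$ with $|U|\ge|W|/4$.

Work in the restricted mode and suppose that the empty map is $(n-|U|+2k+1)$-safe.
Take a $(2k+1)$-safe $\pi$ with domain $V\setminus U$. Call $u'$ a \emph{candidate}
for $u\in U$ if $\pi\cup\{u\mapsto u'\}$ is $(k+1)$-safe. Every $u\in U$ has a
candidate.

Suppose that distinct $u,v\in U$ share a candidate $u'$, and let $|T|\le k+1$. By S2,
extend $\pi\cup\{u\mapsto u'\}$ over $T$ to a partial isomorphism $f_1$. By S3, extend
$\pi\cup\{v\mapsto u'\}$ to a partial isomorphism $f_2$ whose range contains $f_1(T)$.
The partial automorphism $f_2^{-1}f_1$ takes $u$ to $v$. It fixes $V\setminus U$
pointwise and is therefore tame. Thus $u\to_Xv$, although $X$ pins $v$.

Only $|U|$ elements lie outside the range of $\pi$. So each $u\in U$ has exactly one
candidate, and the candidates extend $\pi$ to a bijection $F\colon V\to V'$. Any tuple
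lies in the domain of a $(k+1)$-safe extension of $\pi$, and by S1 this extension
agrees with $F$. Hence $F$ is an isomorphism.
\end{proof}

\subsection{Adding up the savings}

We now prove Theorem~\ref{thm:main}. Let $L=\lceil\sqrt n\,\rceil$ and $w=|W|$, and
take $Q$ from Lemma~\ref{lem:frame}.

For Item 1, use Proposition~\ref{prop:iso} in the restricted mode with $P=W$ and
$t=k+2$. Condition $(*)$ is then trivial. As $\gamma_k\le1/2$, we obtain
$\I_1(M)\le n-\gamma_k(n-w)+O(k\sqrt n)$. Take the better of this bound and
Proposition~\ref{prop:quarter}. By Lemma~\ref{lem:gamma},
$$
\max\Bigl\{\frac w4,\ \gamma_k(n-w)\Bigr\}\ge\frac n{4+1/\gamma_k}
\ge\frac{2n}{\sqrt k+11}.
$$

For Item 2, use the unrestricted mode, the set $P$ from Lemma~\ref{lem:define}, and
$t=2kL+k+3$. By Lemma~\ref{lem:game}, a $t$-safe map defined on $P\cup Q$ preserves
both $\Theta_v$ and the statement that $\Theta_v$ has a unique solution. This gives
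$(*)$. Since $\gamma_k\le1/2$, we have $|P|+|Q|\le(1-\gamma_k)n+(k+1)\sqrt n$, and
Proposition~\ref{prop:iso} completes the proof.\qed

\subsection{Definability}

As in \cite{PV}, let $\sigma(M)$ be the largest size of a set $A$ with
$\Sym(A)\le\Aut(M)$.

\begin{theorem}
$\D(M)\le\max\{\sigma(M),(1-\gamma_k)n\}+O(k\sqrt n)$.
\end{theorem}

\begin{proof}
Let Duplicator survive $r$ rounds against $M'$, where $r$ is the stated bound with a
large enough constant. By Theorem~\ref{thm:main} it suffices to show that $|V'|=n$.
Take $P$ from Lemma~\ref{lem:define} with $L=\lceil\sqrt n\,\rceil$. Spoiler selects
the anchors of $B_1,B_2,\ldots$, in order of non-increasing block size, and then $P$.

The statement that the block of the $j$th anchor has exactly $|B_j|$ elements has rank
at most $|B_j|+k+2$. This is at most $r-j$, because \eqref{eq:sizes} holds for $j\ge2$
and $|B_1|\le\max\{\sigma(M),k+1\}$. So the statement transfers to $M'$. After $P$ is
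selected, enough rounds remain to transfer two more statements: each $\Theta_v$ has
exactly one solution, and these solutions together with the blocks of the anchors
partition the universe. Therefore $|V'|=|W|+\sum_j|B_j|=n$.
\end{proof}

\section{Constructing structures that are hard to identify}\label{s:lower}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for every $k\ge2$ and $n\ge n_0(k)$, some structure
$M$ of order $n$ with one binary and one $k$-ary relation satisfies
$$
\I(M)\ge\Bigl(1-\frac{C\log^4k}{\sqrt k}\Bigr)n.
$$
\end{theorem}

The proof uses a \emph{query game} on a system of linear equations over $\F_2$. The
variables are queried one at a time, in an adaptively chosen order, and Adversary
assigns a value to each. She survives as long as no equation whose variables have all
been queried is violated.

\begin{theorem}\label{thm:xor}
For every sufficiently large $\ell$ and every $m\ge m_0(\ell)$ there is an inconsistent
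system over $\F_2$ in $m$ variables, with at most $\ell$ variables per equation, on which
Adversary can survive $m-s$ queries, where $s=O(m\log^8\ell/\ell)$.
\end{theorem}

We first deduce Theorem~\ref{thm:lower}. The remaining subsections prove
Theorem~\ref{thm:xor}.

\subsection{From equations to structures}

By increasing $C$ we may assume that $k$ is large. Put
$b=\lfloor\sqrt k/\log^4k\rfloor$, $\ell=\lfloor k/b\rfloor$, and
$m=\lfloor n/b\rfloor$, and take the system from Theorem~\ref{thm:xor}. Since
$m-s\ge\ell$, it contains neither $0=1$ nor two equations that differ only in the right
hand side. Delete all equations $0=0$.

Both $M$ and $M'$ have as universe the union of disjoint sets $V_1,\ldots,V_m$ of size
$b$ and a set $V_{m+1}$ of size $n-bm$. In both, the binary relation holds for
$(u,v)\in V_i\times V_j$ iff $i\le j$. Fix a reference enumeration of each $V_i$, so that
every enumeration of $V_i$ has a parity. A \emph{listing} of an equation
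$\sum_{i\in J}x_i=\beta$ is a $k$-tuple that enumerates the sets $V_i$, $i\in J$, by
increasing $i$ and each in any order, and then repeats its last entry as often as needed.
Its parity is the sum of the parities of these enumerations. For each equation, put its
listings of parity $0$ into $R$ and its listings of parity $\beta$ into $R'$.

A bijection preserving the binary relation permutes each $V_i$. If these permutations have
parities $x_i$, it adds $\sum_{i\in J}x_i$ to the parity of each listing of the above
equation. An isomorphism would thus solve the system, so $M\not\cong M'$.

Duplicator plays as follows. On $V_{m+1}$ she copies Spoiler's moves. She does the same on
$V_i$, $i\le m$, until a $(b-1)$th distinct element of $V_i$ is selected. She then queries
Adversary for $x_i$. From then on she follows the identity of $V_i$ if $x_i=0$, and the
transposition of the two previously unselected elements if $x_i=1$. In $(b-1)(m-s)$ rounds
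she makes at most $m-s$ queries. If all entries of a listing are selected, all variables of
its equation have been queried, and the equation is satisfied. Hence Duplicator survives,
and
$$
n-\I(M)<n-(b-1)(m-s)\le b+m+bs=O(n\log^4k/\sqrt k).
$$
This proves Theorem~\ref{thm:lower}.\qed

\subsection{Adversary's strategy}

From now on $\ell$ is large and $m$ is large in terms of $\ell$. Put
$$
\lambda=\log\ell,\quad p=\frac\ell{8m},\quad\rho=\lceil\lambda/p\rceil,\quad
\Lambda=5000\lambda^4,\quad s=\lceil10^8\lambda^7\rho\rceil.
$$
Let $H$ be a random $2m\times m$ matrix over $\F_2$ with independent entries, each equal to
$1$ with probability $p$. We identify subsets of $[2m]$ with vectors in $\F_2^{2m}$, so that
addition is symmetric difference. For $A\subseteq[2m]$, let $Z(A)\subseteq[m]$ be the set of
positions at which the sum of the rows in $A$ is zero.

\begin{definition}
A \emph{derivation} is a finite rooted tree in which each node $\nu$ carries sets
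$A_\nu\subseteq[2m]$ and $U_\nu\subseteq Z(A_\nu)$ with $|U_\nu|\ge s$. At a leaf,
$|A_\nu|\le1$. Every other node $\nu$ has two children $\nu',\nu''$, and
$$
A_\nu=A_{\nu'}+A_{\nu''},\qquad U_{\nu'}=U_{\nu''}\subseteq U_\nu.
$$
\end{definition}

\begin{proposition}\label{prop:small}
With probability tending to $1$ as $m\to\infty$, every node of every derivation satisfies
$|A_\nu|<|U_\nu|/\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:xor} from Proposition~\ref{prop:small}]
Call a row \emph{light} if it has at most $\ell$ ones. By Markov's inequality, a row fails to
be light with probability at most $1/8$, and with probability at least $1/2$ there are at
least $3m/2$ light rows. Fix such an $H$ that also satisfies Proposition~\ref{prop:small}.

For $|U|\ge s$, let $\cD(U)$ consist of all $A$ such that $(A,U)$ is carried by the root of a
derivation. Joining two derivations under a new root shows that $\cD(U)$ is a subspace.
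Enlarging the second set at the root shows that, for $x\in U$ and $|U|>s$,
\begin{equation}\label{eq:step}
\{A\in\cD(U\setminus\{x\}):x\in Z(A)\}\subseteq\cD(U).
\end{equation}

The sets of light rows with zero sum form a space of dimension at least $m/2$. So one of them,
$A^*$, has size at least $m/2$, and hence $A^*\notin\cD([m])$. Choose $\beta\in\F_2^{2m}$
orthogonal to $\cD([m])$ but not to $A^*$, and consider the system with matrix $H$ and right
hand side $\beta$. Its light equations are inconsistent, and they form the required system.

Adversary maintains the following invariant, where $U$ is the set of unqueried variables: for
each $A\in\cD(U)$, the sum of the equations in $A$, which contains no variable from $U$, is
satisfied. Initially this holds by the choice of $\beta$. Suppose that $x$ is queried and
$|U|>s$. By \eqref{eq:step}, those sums from $\cD(U\setminus\{x\})$ that do not contain $x$ are
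satisfied. Any two of the other sums differ by one of these, so one value of $x$ satisfies them
all. Finally, if all variables of an equation $e$ have been queried, then $\{e\}\in\cD(U)$. Thus
Adversary survives $m-s$ queries.
\end{proof}

\subsection{Almost independent row sums}

For a subspace $S\le\F_2^{2m}$ and $E\subseteq[2m]$, write $S_E=\{B\setminus E:B\in S\}$. The
\emph{support} of a subspace is the union of its members. A space is \emph{$c$-spread} if each of
its subspaces $T$ has support of size at least $c\dim T$.

With every list $\cB=(B_1,\ldots,B_j)$ of subsets of $[2m]$ we associate its span $S$ and an
\emph{exceptional set} $E$. For the empty list, $E=\emptyset$. For $j\ge1$, consider the supersets
of the exceptional set of $(B_1,\ldots,B_{j-1})$, and let $E$ be the lexicographically first one
that minimizes $|E|+4\rho\dim S_E$. Then
\begin{equation}\label{eq:E}
|E|\le4\rho j\quad\text{and}\quad S_E\text{ is $4\rho$-spread}.
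\end{equation}
Indeed, each new member increases the minimum by at most $4\rho$. If a subspace of $S_E$ had too
small a support, adding this support to $E$ would decrease the minimized quantity.

A set $A$ is \emph{near} $\cB$ if $|(A+B)\setminus E|\le\rho$ for some $B\in S$, and \emph{far} from
$\cB$ otherwise. A near set stays near when the list is extended. These notions do not depend on $H$.

\begin{lemma}\label{lem:fair}
Let $A$ be far from $(B_1,\ldots,B_j)$, where $j<\ell$. Conditioned on $Z(B_1),\ldots,Z(B_j)$, the
events $x\in Z(A)$, $x\in[m]$, are independent, and each has probability at most $1/2+1/\ell$.
\end{lemma}

\begin{proof}
The conditioning constrains each column separately, which gives independence. Let $T$ be spanned by
$S_E$ and $A\setminus E$, and let $d=\dim T=\dim S_E+1\le\ell$. Every nonzero member of $T$ has size
at least $\rho$, by \eqref{eq:E} and because $A$ is far. A subspace of $T$ of dimension $i\ge2$ meets
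$S_E$ in dimension at least $i-1$, so its support has size at least $4\rho(i-1)\ge\rho i$. Hence $T$
is $\rho$-spread.

Edmonds' theorem \cite{Edm} states that a matroid of rank $d$ on a set $G$ has $\rho$ disjoint bases
iff $|G\setminus F|\ge\rho(d-\rk F)$ for all $F\subseteq G$. Apply it to the $2m$ coordinates, viewed
as linear functionals on $T$. The condition holds because the members of $T$ vanishing on $F$ form a
subspace of dimension $d-\rk F$. We obtain disjoint sets $X_1,\ldots,X_\rho$ of size $d$ such that each
map $B\mapsto B\cap X_i$ is a bijection from $T$ onto the subsets of $X_i$. Put $z=1-2p$, so that
$z^\rho\le\ell^{-2}$. By the inequality of arithmetic and geometric means,
$$
\sum_{B\in T}z^{|B|}\le\sum_{B\in T}\prod_{i=1}^\rho z^{|B\cap X_i|}
\le\frac1\rho\sum_{i=1}^\rho\sum_{B\in T}z^{\rho|B\cap X_i|}=(1+z^\rho)^d\le1+\frac2\ell.
$$

Let $\xi$ be a column of $H$. The expectation of $(-1)^{\langle\xi,B\rangle}$ is $z^{|B|}$. By Fourier
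inversion, $\langle\xi,\cdot\rangle$ equals any given functional on $T$ with probability between
$2^{-d}(1-2/\ell)$ and $2^{-d}(1+2/\ell)$. So, given its restriction to $S_E$, each value of
$\langle\xi,A\setminus E\rangle$ has probability at most $1/2+1/\ell$. This remains true given also the
entries of $\xi$ in $E$, which are independent of the other entries. These data determine
$\langle\xi,A\cap E\rangle$ and all $\langle\xi,B_i\rangle$. Averaging over them proves the lemma.
\end{proof}

\subsection{Biased row sums are rare}

Put $\theta=1/2+1/\lambda$ and $K=6\lambda^3$. Given $U\subseteq[m]$ of size $u\ge s$, let
$u_i=\theta^iu$, and let $h$ be the largest $i$ with $u_i\ge s$. Since $\theta\le e^{-1/2}$ and
$u/s\le\ell$, we have $h\le2\lambda$. As $(1+2/\lambda)^{2\lambda}<55$, it follows that
\begin{equation}\label{eq:ui}
u\le2^iu_i\le55u\quad(0\le i\le h),\qquad 2^h\le55u/s.
\end{equation}

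\begin{definition}
A \emph{record} consists of such a set $U$, a list $B_1,\ldots,B_N$, a \emph{stage}
$i(j)\in\{0,\ldots,h\}$ for each $j\in[N]$, a set $J\subseteq[N]$ of \emph{marked} indices, and a set
$C_j\subseteq[j-1]$ for each $j\in J$, subject to the following conditions.
\begin{description}
\item[R1] At most $2^{i+1}(K+2)$ members have stage $i$, and each of them has size at most $2u_i/\Lambda$.
\item[R2] For $j\in J$, the set $B_j$ is far from $(B_1,\ldots,B_{j-1})$.
\item[R3] $\sum_{j\in J}2^{-i(j)}>K$.
\end{description}
The matrix $H$ \emph{realizes} the record if, for every $j\in J$, the set
$Y_j=U\cap\bigcap_{t\in C_j}Z(B_t)$ satisfies
\begin{equation}\label{eq:real}
|Y_j|\le u_{i(j)}\quad\text{and}\quad|Y_j\cap Z(B_j)|>\theta u_{i(j)}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:record}
With probability tending to $1$ as $m\to\infty$, no record is realized.
\end{lemma}

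\begin{proof}
Fix a record. By R1 and \eqref{eq:ui}, $N\le220(K+2)m/s<\ell$. Expose $Z(B_1),Z(B_2),\ldots$ in turn. For
$j\in J$, the set $Y_j$ is known before $Z(B_j)$ is exposed. By Lemma~\ref{lem:fair}, its elements fall into
$Z(B_j)$ independently, each with probability at most $\theta-1/(2\lambda)$. Hoeffding's inequality \cite{Hoe}
says that a sum of at most $y$ independent indicators exceeds its mean by $a$ or more with probability at most
$\exp(-2a^2/y)$. So \eqref{eq:real} has conditional probability at most $\exp(-u_{i(j)}/(2\lambda^2))$. By R3
and \eqref{eq:ui}, the record is realized with probability at most $\exp(-Ku/(2\lambda^2))=\ell^{-3u}$.

We now count the records with a given $u$. As $N<\ell$, the number of choices for $N$, the stages, $J$, and the
$C_j$ is bounded by some $c(\ell)$. There are at most $(em/u)^u\le\ell^u$ choices for $U$. A member of stage $i$
has size at most $w_i=2u_i/\Lambda$, where $2em/\ell\le w_i\le2m$. So it can be chosen in at most
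$(2em/w_i)^{w_i}\le\ell^{w_i}$ ways. By R1 and \eqref{eq:ui},
$$
\sum_{j=1}^Nw_{i(j)}\le(h+1)\frac{220(K+2)u}\Lambda\le\frac{3\lambda\cdot220\cdot7\lambda^3}{\Lambda}\,u\le u.
$$
Hence there are at most $c(\ell)\ell^{2u}$ such records. Summing over $u\ge s$, the probability that some record
is realized is at most $c(\ell)\,m\,\ell^{-s}$, which tends to $0$.
\end{proof}

\subsection{Estimating the sets in a derivation}

We now prove Proposition~\ref{prop:small}. Suppose that $H$ realizes no record, but some derivation has a node $o$
with $|A_o|\ge|U_o|/\Lambda$. Choose $o$ so that none of its proper descendants has this property. Put $U=U_o$, and
define $u$, $u_i$, and $h$ as above. The node $o$ is not a leaf because $s>\Lambda$. Looking at its children, we get
$$
u/\Lambda\le|A_o|<2u/\Lambda.
$$

We descend from $o$ in stages $i=0,\ldots,h$ and build a list $\cB$ along the way. At the start of stage $i$ we have
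a set $\cF_i$ of nodes, none a descendant of another, with the following properties.
\begin{itemize}
\item $|\cF_i|$ is at most the length of $\cB$, and $A_\nu$ is near $\cB$ for each $\nu\in\cF_i$.
\item Each $\nu\in\cF_i$ is assigned a set $Y_\nu\supseteq U_\nu$ with $|Y_\nu|\le u_i$. This set is the intersection
of $U$ with the sets $Z(B)$ for some members $B$ of $\cB$.
\end{itemize}
Initially $\cB=(A_o)$, $\cF_0=\{o\}$, and $Y_o=U$. The first member of $\cB$ is unmarked and belongs to stage $0$.

\medskip\noindent{\sc Stage $i$.} Call a proper descendant $\omega$ of $\nu\in\cF_i$ \emph{biased} if
$|Y_\nu\cap Z(A_\omega)|>\theta u_i$.

\smallskip\emph{Part 1.} While there is a biased $\omega$ with $A_\omega$ far from $\cB$, append $A_\omega$ to $\cB$
and mark it. An appended set stays near, so this terminates. Let $a_i$ be the number of sets appended. Let $d_i$, $S$,
and $E$ be the length, the span, and the exceptional set of the resulting list.

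\smallskip\emph{Part 2.} Starting from $\cF_i$, repeatedly replace a node by its two children whenever both are biased.
Let $\cG$ be the final set of nodes. The sets $A_\omega$ of all nodes met in this process are near $\cB$.

For a near set $A$, let $\widehat A$ be the member of $S_E$ that differs from $A\setminus E$ in at most $\rho$ places.
It is unique, since nonzero members of $S_E$ have size at least $4\rho$. If $A=A'+A''$ and all three sets are near, then
$\widehat A+\widehat{A'}+\widehat{A''}$ has size at most $3\rho$ and is therefore zero. As $\dim S_E\le d_i$, there is
$\cG'\subseteq\cG$ with $|\cG'|\le d_i$ such that
\begin{equation}\label{eq:hat}
\sum_{\nu\in\cF_i}\widehat A_\nu=\sum_{\omega\in\cG}\widehat A_\omega=\sum_{\omega\in\cG'}\widehat A_\omega.
\end{equation}

Let $\cF_{i+1}$ consist of the children of the nodes in $\cG'$. Consider a non-leaf $\omega\in\cG'$, lying at or below
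$\nu\in\cF_i$. It has an unbiased child $\omega'$. Append $A_{\omega'}$ to $\cB$, unmarked, and assign the set
$Y_\nu\cap Z(A_{\omega'})$ to both children $\omega',\omega''$. This set contains $U_{\omega'}=U_{\omega''}$ and has size
at most $u_{i+1}$. Both $A_{\omega'}$ and $A_{\omega''}=A_\omega+A_{\omega'}$ are now near $\cB$. If $c\le d_i$ sets are
appended in this way, then $|\cF_{i+1}|=2c\le d_i+c$. So $\cF_{i+1}$ has the required properties, and the stage ends.

\medskip
Put $\Sigma_i=\sum_{\nu\in\cF_i}A_\nu$. Each leaf in $\cG'$ carries a set of size at most $1$, so \eqref{eq:E} and
\eqref{eq:hat} give
$$
|\Sigma_i+\Sigma_{i+1}|\le|E|+\rho|\cF_i|+\rho|\cG'|+|\cG'|\le7\rho d_i.
$$
We have $\Sigma_0=A_o$. Also $\cF_{h+1}=\emptyset$, since a node in it would satisfy $s\le|U_\nu|\le u_{h+1}<s$. Therefore
\begin{equation}\label{eq:total}
u/\Lambda\le|A_o|\le7\rho\sum_{i=0}^hd_i.
\end{equation}

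At the end of stage $i$ the list has length at most $2d_i$. Hence $d_0=1+a_0$ and $d_{i+1}\le2d_i+a_{i+1}$, so that
\begin{equation}\label{eq:di}
d_i\le2^i\Bigl(1+\sum_{j=0}^i2^{-j}a_j\Bigr).
\end{equation}
We claim that $\sum_{j=0}^h2^{-j}a_j\le K$. Otherwise, give each marked member of stage $j$ the weight $2^{-j}$, and cut
the list just after the total weight first exceeds $K$. The weight is then at most $K+1$. By \eqref{eq:di} applied to the
shortened list, at most $2^{i+1}(K+2)$ of its members have stage $i$. Apart from $A_o$, each of them is $A_\omega$ for a
proper descendant $\omega$ of some $\nu\in\cF_i$, and so has size less than $|U_\omega|/\Lambda\le u_i/\Lambda$. Thus R1
holds. Conditions R2, R3, and \eqref{eq:real} hold by construction, with the sets $Y_\nu$ as the $Y_j$. This is a realized
record, a contradiction.

Consequently $d_i\le2^i(K+1)\le7\lambda^32^i$. Now \eqref{eq:total} and \eqref{eq:ui} yield
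$$
\frac u\Lambda\le49\rho\lambda^32^{h+1}\le5390\,\rho\lambda^3\,\frac us,
$$
so $s\le5390\cdot5000\,\lambda^7\rho<10^8\lambda^7\rho$. This contradicts the definition of $s$.
Proposition~\ref{prop:small} is proved, and with it Theorems~\ref{thm:xor} and~\ref{thm:lower}.\qed

\section{The case of hypergraphs}\label{s:hyper}

We view a $k$-uniform hypergraph as a structure with one $k$-ary relation, which holds exactly on the enumerations of the
edges.

\begin{theorem}
If $M$ has no oriented block, then $\I(M)\le n/2+O(\sqrt{kn})$. In particular, this holds for every $k$-uniform hypergraph.
\end{theorem}

\begin{proof}
We may assume $k\le n$. Let $L=\lceil\sqrt{n/k}\,\rceil$ and take $P$ from Lemma~\ref{lem:define}. The anchors form a
$0$-frame $Q$ with $|Q|\le|V\setminus W|/3$, so $|P|+|Q|\le n/2+n/(2L)$. As in the proof of Theorem~\ref{thm:main},
condition $(*)$ holds in the unrestricted mode with $t=2kL+k+3$. Proposition~\ref{prop:iso} gives the bound.

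Now let $(a\,b\,c)$ be an automorphism of a hypergraph. Its powers act transitively on the subsets of $\{a,b,c\}$ of each
size. So the image of an edge under $(a\,b)$ is also its image under a power of $(a\,b\,c)$, and hence is an edge. Thus all
blocks of a hypergraph are symmetric.
\end{proof}

The coefficient $1/2$ is optimal, as noted in \cite{PVV}. For $n\ge2k$ and $a=\lfloor n/2\rfloor$, take the complete
$k$-uniform hypergraphs on $a$ and on $a+1$ vertices, each padded to order $n$ with isolated vertices. Duplicator survives
$\lceil n/2\rceil-1$ rounds by respecting equality and isolation of vertices.

\section{Open problems}\label{s:open}

\begin{enumerate}
\item For large $n$, both $1-\I(n,k)/n$ and $1-\I_1(n,k)/n$ are at least of order $1/\sqrt k$ and at most of order
$\log^4k/\sqrt k$. Is a logarithmic factor needed?

\item What is the largest $k$ with $\I(n,k)=n/2+o(n)$? It is at least $4$ by Theorem~\ref{thm:main} and finite by
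Theorem~\ref{thm:lower}.

\item Do \eqref{eq:many} and \eqref{eq:hyper} hold with one alternation? Can their error terms be made independent of $n$?
\end{enumerate}

\end{document}
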